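\documentclass[12pt]{amsart}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\title[The Quantitative Slippery Conjecture]
{Extremal Rotation Numbers on the Circle:\\ The Quantitative Slippery Conjecture Is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37E45; Secondary: 37E10, 57M60}
\keywords{Rotation number, compositions of circle maps, positive words, ziggurats}

\begin{document}

\begin{abstract}
We study the largest rotation number of a positive word in two circle
homeomorphisms with prescribed rotation numbers. Calegari and Walker
conjectured that, if this number has denominator $q$ and the word has $m$
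pairs of syllables, then it exceeds the value given by rigid rotations by at
most $m/q$. We disprove the conjecture for every $m\ge6$. We also show that
the excess can be larger than $m-8$ for every $q$, so the Milnor--Wood bound
$m$ is sharp up to an additive constant at all denominators.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the rotation number of a composition of circle
maps when only the rotation numbers of the factors are known.

Let $\HH$ be the group of increasing homeomorphisms $f:\R\to\R$ with
$f(x+1)=f(x)+1$, and let
\[
\rho(f)=\lim_{n\to\infty}\frac{f^n(x)}{n}
\]
be the rotation number. By a \emph{positive word} we mean, up to a cyclic
permutation, a word
\[
w=a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_m}b^{\beta_m},
\qquad \alpha_i,\beta_i\ge1 .
\]
We write $m(w)=m$ and denote the number of letters by $|w|$. For $r,s\in\R$, put
\[
R(w;r,s)=\sup\{\rho(w(a,b)):\ a,b\in\HH,\ \rho(a)=r,\ \rho(b)=s\}.
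\]
If $a$ and $b$ preserve a common probability measure on the circle, then
$\rho(w(a,b))=r\sum\alpha_i+s\sum\beta_i$; compare \cite[Example 2]{LiLu}.
We call
\[
d(w;r,s)=R(w;r,s)-r\sum\alpha_i-s\sum\beta_i\ \ge 0
\]
the \emph{defect}. Calegari and Walker \cite[Sections 2.2 and 3.1]{CW} proved
the following facts.
\begin{itemize}
\item[(1)] The supremum $R(w;r,s)$ is attained.
\item[(2)] If $r$ and $s$ are rational, then $R(w;r,s)$ is rational.
\item[(3)] $d(w;r,s)\le m(w)$. This is a form of the Milnor--Wood inequality.
\end{itemize}
They conjectured that (3) improves in proportion to the denominator:
\begin{equation}\label{conj}
R(w;r,s)=\frac pq\ \text{ in lowest terms}
\quad\Longrightarrow\quad d(w;r,s)\le\frac{m(w)}q .
\end{equation}
This is the quantitative form of their Slippery Conjecture, also called the
Refined Slippery Conjecture. It predicts that an extremal pair with a long
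periodic orbit behaves almost like a pair of rotations. Our main result shows
that there is no decay in $q$ at all.

\vskip0.1in\noindent{\bf Theorem A.} {\it Let $m\ge6$ and $q\ge1$ be integers.
There is $D=D(m,q)$ with the following property. If each of $r,s$ is
irrational or has denominator at least $D$, then there is a positive word $w$
with $m(w)=m$ such that
\begin{itemize}
\item[(i)] {\bf Prescribed Denominator:} $R(w;r,s)\in\frac1q+\Z$;
\item[(ii)] {\bf Large Defect:} $d(w;r,s)>\max\{1,\,m-8\}$.
\end{itemize}
In particular, \eqref{conj} fails for every $m\ge6$.}
\vskip0.1in

Thus the right side of \eqref{conj} cannot be replaced by any function of
$m(w)$ and $q$ that tends to zero as $q\to\infty$. By (3), the estimate in
(ii) is within $8$ of the best possible.

The exponents in Theorem A are large. One might therefore try to save
\eqref{conj} by bounding the exponents, or by putting a multiple of $|w|$ in
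the place of $m(w)$. A second, explicit family rules out both changes.

\vskip0.1in\noindent{\bf Theorem B.} {\it For an integer $k\ge2$, let
\[
w_k=(a^2b^2)^{10k}(ba)^{40k},\qquad r_k=\frac{3k}{9k+1}.
\]
Then the denominator $q$ of $R(w_k;r_k,r_k)$ is at least $k$, and
$d(w_k;r_k,r_k)>10k$. Consequently,
\[
d(w_k;r_k,r_k)>\frac{|w_k|^2}{1440\,q}.
\]}

One purpose of \eqref{conj} was to imply a qualitative statement about a
single word: if $R(w;r',s')$ stays strictly below its limit as $r'\uparrow r$
and $s'\uparrow s$, then the defect tends to zero. Our words vary with $q$, so
our theorems do not contradict that weaker statement. They also do not decide
\eqref{conj} for $m\le5$.

Like Li and Lu \cite{LiLu}, we treat compositions of
monotone circle maps through the displacement $f-\id$. They use two classical
observations. The displacement of any composition has oscillation at most one,
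which gives the existence of rotation numbers. A condition on the rotation
number controls the displacement at one point, and in their conjugacy theorem a
functional equation over a rotation turns this into a global estimate. We use
the first observation to reduce the problem to conjugates of rotations. In a step resembling
the second, with an inequality in place of the homological equation, we turn
one point of negative displacement into $q$ equally spaced ones.

The function $R$ first appeared in the study of foliations of Seifert
manifolds. A formula for $R(ab;r,s)$ was conjectured by Jankins and Neumann
\cite{JN} and proved by Naimi \cite{Naimi}; it gives \eqref{conj} for $w=ab$.
The general theory, with an algorithm for rational $r$ and $s$, is due to
Calegari and Walker \cite{CW}. Self-similarity of the graphs of $R$, known as
ziggurats, was studied by Gordenko \cite{Gordenko} and Chowdhury
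\cite{Chowdhury}. Mann \cite{Mann1} applied the theory to surface group
actions; see also her survey \cite{Mann2}. Recently, Massoni and Zung
\cite{MZ} found related ziggurats for taut foliations. We know of no earlier
counterexample to \eqref{conj}.

Section 2 passes from products of conjugated rotations to positive words.
Theorem A is proved in Section 3, and some consequences are drawn in
Section 4. Section 5 contains the proof of Theorem B.

\section{\bf Rotation Numbers of Products of Conjugated Rotations}

In this section, we show that one may work with real exponents of either sign.
Products denote compositions, and inequalities between maps are pointwise. Given
$h\in\HH$, we write
\[
T_t(x)=x+t,\qquad S_t=h^{-1}T_th .
\]
For $j\in\Z$, the map $T_j=S_j$ is central in $\HH$. For a vector
$v=(r_1,s_1,\dots,r_m,s_m)\in\R^{2m}$, let
\[
F_{v,h}=T_{r_1}S_{s_1}\cdots T_{r_m}S_{s_m},
\qquad \sigma(v)=\sum_{i=1}^m(r_i+s_i).
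\]

\begin{definition}
The vector $v$ is locked at the reduced fraction $p/q$ if
\begin{itemize}
\item[(1)] $\rho(F_{v,h})\le p/q$ for every $h\in\HH$;
\item[(2)] $F_{v,h}^q(x)>x+p$ for some $h\in\HH$ and some $x\in\R$.
\end{itemize}
\end{definition}

\begin{prop}\label{transfer} (Passage to Positive Words)
Let $v\in\R^{2m}$ be locked at $p/q$. There is $D$ such that, if each of $r,s$
is irrational or has denominator at least $D$, then some positive word $w$ with
$m(w)=m$ satisfies
\[
R(w;r,s)\in\frac pq+\Z,\qquad d(w;r,s)>\frac pq-\sigma(v).
\]
\end{prop}

The idea of trading negative exponents for positive ones is taken from
\cite{CW}. The proof needs some standard facts. The rotation number is
nondecreasing in $f$ and invariant under conjugation, and
$\rho(T_jf)=\rho(f)+j$ for $j\in\Z$. If $f^q(x)\le x+p$ at one point, then
$\rho(f)\le p/q$, and the same holds with both inequalities reversed. If
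$f(x)<x$ for all $x$, then $\rho(f)<0$. Finally, $f^n-\id-n\rho(f)$ vanishes
somewhere and has oscillation at most one, so
\begin{equation}\label{osc}
|f^n(x)-x-n\rho(f)|\le1 .
\end{equation}
The averaging in the next lemma is due to Herman \cite{Herman}.

\begin{lemma}\label{dominate}
Let $a,b\in\HH$, $t>\rho(a)$ and $t'>\rho(b)$. After a simultaneous conjugation
of $a$ and $b$, there is $h\in\HH$ such that $a\le T_t$ and $b\le S_{t'}$.
\end{lemma}

\begin{proof}
The map $u=\frac1n\sum_{j=0}^{n-1}a^j$ belongs to $\HH$. By \eqref{osc},
\[
u\circ a-u=\frac{a^n-\id}{n}\le\rho(a)+\frac1n\le t
\]
for large $n$. Hence $uau^{-1}\le T_t$. The same argument applied to
$ubu^{-1}$ gives $h$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{transfer}.}
Fix $h$ and $x$ as in condition (2) of the definition. By continuity, there is
$D$ such that $F_{v',h}^q(x)>x+p$ whenever all coordinates of $v'-v$ are at
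most $1/D$ in absolute value.

Modulo one, the positive multiples of $r$ meet every half-open interval of
length $1/D$, and so do those of $s$. We may thus choose integers
$\alpha_i,\beta_i\ge1$ and $k_i,l_i$ with
\[
r_i':=\alpha_ir-k_i\in[r_i-\tfrac1D,r_i),\qquad
s_i':=\beta_is-l_i\in[s_i-\tfrac1D,s_i).
\]
Let $w$ be the word with these exponents, $v'=(r_1',s_1',\dots,r_m',s_m')$ and
$j=\sum(k_i+l_i)$. Since $w(T_r,S_s)=T_jF_{v',h}$, we have
$R(w;r,s)\ge p/q+j$.

For the opposite inequality, choose $\epsilon>0$ with
$r_i'+\alpha_i\epsilon\le r_i$ and $s_i'+\beta_i\epsilon\le s_i$ for all $i$.
Let $\rho(a)=r$ and $\rho(b)=s$. By Lemma \ref{dominate}, we may assume that
$a\le T_{r+\epsilon}$ and $b\le g^{-1}T_{s+\epsilon}\,g$ for some $g\in\HH$.
As $w$ is positive, it follows that $w(a,b)\le T_jF_{v,g}$. Hence
$\rho(w(a,b))\le p/q+j$.

Therefore $R(w;r,s)=p/q+j$, and
$d(w;r,s)=p/q-\sigma(v')>p/q-\sigma(v)$.
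\hfill$\square$
\vskip0.1in

The following lemma supplies the one point at which a displacement is known.

\begin{lemma}\label{point}
Let $h\in\HH$ and $t_1+t_2+t_3<1$. If $f=T_{t_1}S_{t_2}T_{t_3}$ or
$f=S_{t_1}T_{t_2}S_{t_3}$, then $f(z)\le z+1$ for some $z$.
\end{lemma}

\begin{proof}
Otherwise $S_{t_2}>T_{1-t_1-t_3}$ in the first case, and
$T_{t_2}>S_{1-t_1-t_3}$ in the second. Comparing rotation numbers gives
$t_2\ge1-t_1-t_3$, a contradiction.
\end{proof}

\section{\bf Rotation Numbers with a Prescribed Denominator}

In this section, we prove Theorem A by means of three propositions. Fix
integers $q\ge1$ and $N\ge2$, and set
\[
\gamma=\frac1{10Nq},\qquad \delta=\frac{\gamma}{8q}.
\]
To a map $C\in\HH$ we associate
\begin{equation}\label{F}
F=T_{\delta-1/q}\;C^N\,T_{\delta+1/q}\;C^{-1}.
\end{equation}
This product is modeled on the Baumslag--Solitar relator. For $N=1$ it would be
a product of two conjugates of rotations, which is the situation of
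\cite{JN,Naimi}. The additional $N-1$ copies of $C$ will produce the defect.

\begin{prop}\label{lock} (Locking Criterion)
\begin{itemize}
\item[(i)] If $C(y)\le y-\gamma$ for some $y$, then $\rho(F)\le1/q$.
\item[(ii)] If, for all $j\in\Z$,
\begin{equation}\label{floor}
C\Big(\frac jq+\frac\delta2\Big)=\frac jq+\frac\delta2,\qquad
C\Big(\frac{j+1}q\Big)=\frac jq+\delta,
\end{equation}
then $F^q(\delta)>\delta+1$.
\end{itemize}
\end{prop}

\begin{proof}
We first prove (i). We may assume that $F(x)>x$ for all $x$, since otherwise
$\rho(F)\le0$. Put
\[
t=\frac1q+\delta,\qquad \Delta=C-\id,\qquad \Delta_N=C^N-\id .
\]
The inequality $F(C(x))>C(x)$ reads
\begin{equation}\label{ineq1}
\Delta_N(x+t)>\Delta(x)-2\delta .
\end{equation}
The forward $C$-orbit of a point where $\Delta\le0$ is nonincreasing, so
$\Delta_N\le\Delta$ at such a point. Hence $\Delta^-=\min\{\Delta,0\}$
satisfies the homological inequality
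\begin{equation}\label{ineq2}
\Delta^-(x+t)-\Delta^-(x)\ge-2\delta\qquad\text{for all }x .
\end{equation}
Indeed, this is trivial if $\Delta(x+t)\ge0$, and it follows from
\eqref{ineq1} otherwise.

Let $\Delta$ attain its maximum $\mu$ at $z$. If $\mu<0$, then
$\Delta_N\le N\mu\le2\mu$, and \eqref{ineq1} at $z$ gives $\mu>-2\delta$. So in
all cases $\Delta^-(z)\ge-2\delta$.

We iterate \eqref{ineq2} forward from $z$ and backward from $y$. Since
$-\gamma+2q\delta<0$, we obtain
\begin{equation}\label{ineq3}
\Delta(z+jt)\ge-2q\delta,\qquad \Delta(y-jt)\le-\gamma+2q\delta,
\qquad 0\le j<q .
\end{equation}
Let
\[
Z=z+q\delta+\tfrac1q\Z,\qquad Y=y-q\delta+\tfrac1q\Z,\qquad \kappa=3q\delta .
\]
For $\zeta\in Z$, the interval $[\zeta-q\delta,\zeta]$ contains an integer
translate of one of the points $z+jt$ in \eqref{ineq3}. For $\xi\in Y$, the
interval $[\xi,\xi+q\delta]$ contains an integer translate of one of the points
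$y-jt$. As $C$ is increasing,
\begin{equation}\label{ineq4}
C(\zeta)\ge\zeta-\kappa\quad(\zeta\in Z),\qquad
C(\xi)\le\xi-\gamma+\kappa<\xi\quad(\xi\in Y).
\end{equation}

Now let $\xi\in Y$ and $x=\xi-\delta-\kappa$. Take $\zeta\in Z$ with
$\xi<\zeta+\delta\le\xi+1/q$. By \eqref{ineq4}, $C(\zeta)>x$, and therefore
\[
C^{-1}(x)+t<\zeta+t\le\xi+\frac2q\in Y .
\]
Using \eqref{ineq4} again, together with $\gamma=8q\delta\ge2\kappa+2\delta$,
we get
\[
F(x)\le C^N\Big(\xi+\frac2q\Big)+\delta-\frac1q
\le\xi+\frac1q-\gamma+\kappa+\delta\le x+\frac1q .
\]
This holds at every point of $Y-\delta-\kappa$, a set invariant under
$T_{1/q}$. Hence $F^q(x)\le x+1$ there, and (i) follows.

Next we prove (ii). Let $x=j/q+\delta$. By \eqref{floor},
$T_{\delta+1/q}C^{-1}(x)=(j+2)/q+\delta$. This point lies to the right of the
fixed point $(j+2)/q+\delta/2$ of $C$. Thus
\[
F(x)\ge\frac{j+1}q+\frac{3\delta}2>x+\frac1q ,
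\]
and $q$ applications of this inequality give (ii).
\end{proof}

It remains to find a product $C$ of maps $T_t$ and $S_t$ whose parameters add
up to about $-1$, which satisfies the hypothesis of (i) for every $h$, and
which satisfies \eqref{floor} for some $h$.

\begin{prop}\label{large} (Large Defect)
For every $m\ge9$, there is a vector $v\in\R^{2m}$ locked at $1/q$ with
$1/q-\sigma(v)>m-8$.
\end{prop}

\begin{proof}
Take $N=m-7$ and
\[
c=T_{-1}S_{3\gamma}T_\gamma,\qquad u=S_\gamma T_\gamma S_\gamma,
\qquad C=ucu^{-1}.
\]
For $n\ge1$, we have
\[
C^n=T_{-n}\,S_\gamma T_\gamma S_{4\gamma}T_\gamma
(S_{3\gamma}T_\gamma)^{n-1}S_{-\gamma}T_{-\gamma}S_{-\gamma},
\]
which has $n+3$ factors of type $S$. Integer translations are central, so the
map \eqref{F} equals $F_{v,h}$ for a vector $v$ that does not depend on $h$ and
has $(N+3)+4=m$ pairs of coordinates. Moreover,
\[
\frac1q-\sigma(v)=\frac1q-2\delta+(N-1)(1-4\gamma)>N-1=m-8,
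\]
because $2\delta+4(N-1)\gamma<4N\gamma<1/q$.

Let $h$ be arbitrary. By Lemma \ref{point}, the map
$T_\gamma S_\gamma c=T_{-1}T_\gamma S_{4\gamma}T_\gamma$ sends some point $z$
to a point not exceeding $z$. Hence $uc(z)\le S_\gamma(z)$. On the other hand,
$S_\gamma>\id$ gives $u(z)\ge S_\gamma(z)+\gamma$. Thus $y=u(z)$ satisfies
$C(y)\le y-\gamma$, and Proposition \ref{lock}(i) gives
$\rho(F_{v,h})\le1/q$.

We now construct $h$ for which \eqref{floor} holds. Put
$\lambda=1-1/q+\delta$. Let $(x_i,x_i')$, $1\le i\le2q-1$, be the pairs
\[
\Big(\frac jq+\frac\delta2,\ \frac jq+\frac\delta2\Big),\quad 0\le j\le q-1,
\qquad
\Big(\frac{j+1}q,\ \frac jq+\delta\Big),\quad 0\le j\le q-2,
\]
ordered by their first entries. Both $(x_i)$ and $(x_i')$ are strictly
increasing sequences in $(0,\lambda)$. Condition \eqref{floor} is equivalent
to
\begin{equation}\label{goal}
C(x_i)=x_i'\ \text{ for all }i,\qquad C(1)=\lambda .
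\end{equation}
Let $X$ consist of $0$ and all the $x_i$ and $x_i'$. Put $\theta=\lambda+\gamma$
and $\eta=\gamma/4$. We prescribe $h$ as follows.
\[
\begin{array}{l|l|l}
\text{point}&\text{value of }h&\text{range}\\ \hline
x&\eta x&x\in X\cup\{\lambda\}\\
\theta+\eta x&\gamma+\eta x&x\in X\\
\theta+\gamma/2+\eta x&2\gamma+\eta x&x\in X\\
\theta+\gamma&3\gamma&\\
\theta+\gamma+\eta x_1/2&7\gamma&\\
\theta+\gamma+\eta x_i&1-2\gamma+\eta x_i'&1\le i\le2q-1\\
\theta+3\gamma/2+\eta x&1-\gamma+\eta x&x\in X\\
\theta+2\gamma+\eta x_1/2&1-\gamma+\eta\lambda&\\
1&1&
\end{array}
\]
Since $\gamma<1/9$ and $\lambda+4\gamma<1$, the points and the values increase
strictly, both within each row and from row to row. Also $h(0)=0$. Linear
interpolation therefore defines an element $h\in\HH$.

For $x\in X$, the three factors of $u$ act by
\[
\theta+\eta x\ \mapsto\ \theta+\frac\gamma2+\eta x\ \mapsto\
\theta+\frac{3\gamma}2+\eta x\ \mapsto\ x+1 .
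\]
The sixth and second rows give $c(\theta+\eta x_i)=\theta+\eta x_i'$. Hence
$C(x_i+1)=x_i'+1$.

Finally, $u(\theta)=1$, and the five factors of
$uc=T_{-1}S_\gamma T_\gamma S_{4\gamma}T_\gamma$ act by
\[
\theta\mapsto\theta+\gamma\mapsto\theta+\gamma+\frac{\eta x_1}2
\mapsto\theta+2\gamma+\frac{\eta x_1}2\mapsto\lambda+1\mapsto\lambda .
\]
So $C(1)=\lambda$, and \eqref{goal} holds. By Proposition \ref{lock}(ii), $v$
is locked at $1/q$.
\end{proof}

\begin{prop}\label{six} (Six Pairs of Syllables)
There is a vector $v\in\R^{12}$ locked at $1/q$ with $\sigma(v)<-1$.
\end{prop}

\begin{proof}
Take $N=2$, $\tau=\delta/4$, and
\[
K=T_{-1}S_\tau T_\tau S_\tau,\qquad C=KT_{-\gamma}.
\]
Then $F=T_{\delta-1/q}KT_{-\gamma}KT_{\delta+1/q}K^{-1}=F_{v,h}$, where
\begin{equation}\label{v6}
v=\Big(\delta-\frac1q,\ \tau,\tau,\tau,\ -1-\gamma,\ \tau,\tau,\tau,\
\delta+\frac1q,\ -\tau,-\tau,-\tau\Big).
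\end{equation}
We have $\sigma(v)=-1-\gamma+2\delta+3\tau<-1$.

For any $h$, Lemma \ref{point} gives a point $z$ with $K(z)\le z$. Then
$y=z+\gamma$ satisfies $C(y)\le y-\gamma$, and so $\rho(F_{v,h})\le1/q$.

Condition \eqref{floor} now says that
\[
K\Big(\frac jq-\gamma\Big)=\frac{j-1}q+\delta,\qquad
K\Big(\frac jq-\gamma+\frac\delta2\Big)=\frac jq+\frac\delta2,
\qquad 1\le j\le q .
\]
We write these equations as $K(x_i)=x_i'$, where $(x_i)$ and $(x_i')$ are
strictly increasing sequences of $2q$ points in $I=[\delta,1+\delta/2]$. Choose
$z_1<\dots<z_{2q}$ in $(1+\delta/2,\,1+3\delta/4)$, and set
\begin{align*}
h(x)&=\tau(x-\delta)\quad(x\in I), & h(z_i)&=h(x_i)+\tau,\\
h(z_i+\tau)&=h(x_i')+1-\tau, & h(1+\delta)&=1 .
\end{align*}
The first three groups of values lie in $[0,\tau)$, $[\tau,2\tau)$ and
$[1-\tau,1)$. These data are strictly increasing, so they extend to an element
$h\in\HH$. The factors of $K$ act by
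\[
x_i\mapsto z_i\mapsto z_i+\tau\mapsto x_i'+1\mapsto x_i' .
\]
By Proposition \ref{lock}(ii), $v$ is locked at $1/q$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
For $m\ge9$, apply Proposition \ref{transfer} to the vector of Proposition
\ref{large}. For $m=6,7,8$, apply it to the vector of Proposition \ref{six}
with $2m-12$ zeros appended. The zeros change neither $F_{v,h}$ nor
$\sigma(v)$. This gives (i) and (ii). For $q\ge m$, we have
$d(w;r,s)>1\ge m/q$, contrary to \eqref{conj}.
\hfill$\square$

\section{\bf Applications}

In this section, we determine, up to an additive constant, the function that
should stand on the right side of \eqref{conj}. Let $E(m,q)$ be the supremum of
$d(w;r,s)$ over all positive words with $m(w)=m$ and all rational $r,s$ for
which $R(w;r,s)$ has denominator $q$.

\begin{theorem}
For all $m\ge6$ and $q\ge1$,
\[
\max\{1,\,m-8\}<E(m,q)\le m .
\]
The only denominator for which \eqref{conj} holds for all positive words is
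$q=1$.
\end{theorem}

\begin{proof}
The lower bound is Theorem A with $r=s=1/n$ and $n$ large. The upper bound is
fact (3) of the introduction, which is also \eqref{conj} for $q=1$. If $q\ge2$,
then $E(16,q)>8\ge16/q$.
\end{proof}

\noindent{\bf Example 1.}
Fix any two irrational numbers $r$ and $s$. Applying Proposition
\ref{transfer} to the vectors \eqref{v6}, we get a sequence of positive words
with $m(w)=6$. At this one point $(r,s)$, their extremal rotation numbers have
denominators $1,2,3,\dots$, while all their defects exceed one.

\vskip0.1in\noindent{\bf Example 2.}
The numerator in Theorem A plays no special role. Let $1\le p\le q$ be prime to
$q$, and let $w$ be given by Theorem A. The quantities $R$, $d$ and $m$ are all
multiplied by $p$ when $w$ is replaced by $w^p$. Hence
\[
R(w^p;r,s)\in\frac pq+\Z,\qquad \frac{d(w^p;r,s)}{m(w^p)}>1-\frac8{m(w)} .
\]
Thus the bound $d\le m$ is asymptotically sharp in every rational class modulo
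one.

\section{\bf Words with Bounded Exponents}

In this section, we prove Theorem B. As a cyclic word, $w_k$ has all exponents
at most $3$, and
\[
m(w_k)=50k-1,\qquad |w_k|=120k .
\]
We obtain Theorem B from the following more precise statement.

\begin{theorem}\label{bounded}
For every $k\ge2$,
\[
50k-\frac1k\le R(w_k;r_k,r_k)<50k .
\]
\end{theorem}

Put $M=10k$. For $0<\epsilon<1$ and $h\in\HH$, let
\[
t=\frac{1-\epsilon}3,\qquad c=T_{-1}S_tT_t,\qquad e=T_{-1}T_{2t}S_{2t},
\qquad G=e^Mc^{4M}.
\]
Then $w_k(T_t,S_t)=T_{50k}\,G$. Since $2t=1-t-\epsilon$,
\begin{equation}\label{e}
e=T_{-t-\epsilon}S_{-t-\epsilon}T_1
=T_{-\epsilon}\,c^{-1}S_{-\epsilon}\le T_{-\epsilon}\,c^{-1}.
\end{equation}
The two inequalities of Theorem \ref{bounded} come from the next two lemmas.

\begin{lemma}\label{upper}
If $\epsilon=1/M$, then $\rho(G)<0$ for every $h\in\HH$.
\end{lemma}

\begin{proof}
It suffices to show that $G(x)<x$ for all $x$. If $c(x)\le x$, then \eqref{e}
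gives $G(x)<c^{3M}(x)\le x$.

Suppose that $c(x)>x$. By Lemma \ref{point} and continuity, $c$ has a fixed
point. So $x$ lies between consecutive fixed points $x_-<x_+$ of $c$, where
$x_+-x_-\le1$ and $c\ge\id$ on $[x_-,x_+]$. By \eqref{e},
\[
e(z)\le\max\{x_-,\,z-1/M\}\qquad\text{for all }z\le x_+ .
\]
Iterating this inequality, we obtain
\[
G(x)\le e^M(x_+)\le\max\{x_-,\,x_+-1\}=x_-<x . \qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
If $\epsilon=1/(9k+1)$, then $\rho(G)\ge-1/k$ for some $h\in\HH$.
\end{lemma}

\begin{proof}
Here $t=3k\epsilon=r_k$. For $0\le i<k$, let $x_i=3i\epsilon$ and prescribe
\begin{align*}
h(x_i+t)&=x_i, & h(x_i+t+2\epsilon)&=x_i+\epsilon,\\
h(x_i+1)&=x_i+t, & h(x_i+1+\epsilon)&=x_i+t+2\epsilon .
\end{align*}
The first line is a strictly increasing assignment from points of $[t,2t)$ to
$[0,t)$. The second is a strictly increasing assignment from points of
$[1,1+t)$ to $[t,2t)$. Since $2t<1$, these data extend to an element $h\in\HH$.

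From the definition of $c$ and the first equality in \eqref{e},
\[
c(x_i)=x_i,\qquad e(x_i+\epsilon)=x_i+\epsilon .
\]
Put $x_{-1}=x_{k-1}-1$. Then, for $0\le i<k$,
\[
G(x_i+\epsilon)\ge e^M(x_i)\ge x_{i-1}+\epsilon .
\]
Hence $G^k(x_{k-1}+\epsilon)\ge x_{k-1}+\epsilon-1$, and so $\rho(G)\ge-1/k$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{bounded}.}
The lower bound follows from Lemma \ref{lower}. For the upper bound, use fact
(1) to choose $a,b\in\HH$ that attain $R(w_k;r_k,r_k)$. Since $M>9k+1$, the
number $t=(1-1/M)/3$ is larger than $r_k$. By Lemma \ref{dominate}, we may
assume that $a\le T_t$ and $b\le S_t$. Lemma \ref{upper} then gives
\[
R(w_k;r_k,r_k)\le\rho(w_k(T_t,S_t))=50k+\rho(G)<50k .
\]
\hfill$\square$

\vskip0.1in\noindent{\bf Proof of Theorem B.}
By fact (2), $R(w_k;r_k,r_k)$ is rational. By Theorem \ref{bounded}, it differs
from the integer $50k$ by a nonzero amount of at most $1/k$. Hence its
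denominator $q$ is at least $k$. Moreover,
\[
d(w_k;r_k,r_k)\ge50k-\frac1k-120k\,r_k
=10k+\frac{40k}{9k+1}-\frac1k>10k .
\]
Therefore $q\,d(w_k;r_k,r_k)>10k^2=|w_k|^2/1440$.
\hfill$\square$
\vskip0.1in

For instance, let $w=(a^2b^2)^{50}(ba)^{200}$ and $r=s=15/46$. The defect is
larger than $50$, whereas $m(w)/q\le249/5$.

\end{document}
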